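# Lightest-neutralino decays in $R_p$-violating models with a dominant $\lambda'$ coupling at next-to-leading order in supersymmetric QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** The decays $\tilde\chi^0_1\to b\bar b\nu_\tau$ and $\tilde\chi^0_1\to t\bar b\tau$, induced by the operator $\lambda' LQD^c$, are calculated at order $\alpha_s$. Gluon loops, gluino loops and gluon emission are included at leading power in the inverse squark and gluino masses. The dependence on the top-quark mass is exact. The neutralino composition, the complex phases, the masses of the off-shell sleptons and the ratios of squark and gluino masses are arbitrary. The hadronic mass spectrum is given analytically, and for heavy sleptons it is integrated in closed form. For a 600 GeV Bino, with sfermions and gluino at 3 TeV, the two widths exceed their tree-level values by 50% and 58%. Leading-logarithmic running gives only 18%. The formulae apply to any single coupling $\lambda'_{ijk}$.

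## 1 Introduction

Lepton number is an accidental symmetry of the Standard Model, and it is lost once superpartners are added. In particular, gauge invariance allows the superpotential term

$$W=-\lambda'_{ijk}L_iQ_jD^c_k, \tag{1}$$

which breaks $R$-parity, $R_p$. The lightest neutralino then decays into a lepton and two quarks. The widths of these decays determine how often a charged lepton appears in the final state. They also convert limits on the neutralino lifetime into limits on $\lambda'$. Both are needed in LHC analyses [1].

The tree-level matrix elements were obtained in refs. [2,3]. Borzumati, Godbole, Kneur and Takayama [4] allowed for complex left-right sfermion mixing and studied a dominant $\lambda'_{333}$. They found that the mode with a top quark can compete with the massless one. Domingo and Dreiner [5] later matched the model at tree level onto four-fermion operators and summed the leading QCD logarithms, for a light Bino. To our knowledge, no calculation of these widths goes beyond that accuracy.

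Several related results exist. Inclusive widths are obtained from current correlators in $\tau$ decay and, for $V-A$ currents, in sterile-neutrino decay [6]. We use the same method. The heavy-light correlators are known at order $\alpha_s$ for scalar and vector currents [7,8] and for tensor currents [9,10]. Gluon corrections to the exchange of a heavy scalar leptoquark were found in ref. [11]. Supersymmetric QCD corrections are known for the slepton-quark-quark vertex [12], for the squark-quark-neutralino vertex [13], and for an $R_p$-conserving 3-body gluino decay [14].

Here the widths of ref. [4] are extended to next-to-leading order (NLO). This requires the complete one-loop matching, including gluino boxes, and the vector-tensor interference with a massive quark. We derive both. The main results are eqs. (7), (10), (13) and (16).

Section 2 states the range of validity. Section 3 gives the interactions and the effective couplings, and section 4 the widths. Other couplings are treated in section 5, numbers are given in section 6, and section 7 concludes. The loop and phase-space calculations are in appendices A–C.

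## 2 Limits of validity

We take one coupling $\lambda'$ to be nonzero, and neglect bilinear $R_p$ violation and flavour mixing. The sleptons are heavier than the neutralino, but need not be much heavier. The only final-state mass kept is the pole mass $m_t$, and $m_\chi-m_t$ is assumed large compared with the top width. All Yukawa couplings are kept in the vertices.

Squarks and gluino have masses of order $M$. We assume that

$$\xi=\max\left(m_\chi,\ m_t,\ |m^2_{\tilde q\,LR}|/M\right)/M$$

is small. Let $\Gamma_{\rm eff}$ be the width calculated below, and $\Gamma_{\rm tree}$ the exact tree-level width of refs. [3,4]. The combination

$$\Gamma=\Gamma_{\rm tree}+\Gamma_{\rm eff}-\Gamma_{\rm eff}\big|_{\alpha_s=0} \tag{2}$$

retains the full sfermion-mass dependence at lowest order. Its QCD error is $O(\alpha_s\xi,\alpha_s^2)$, whereas that of $\Gamma_{\rm tree}$ is $O(\alpha_s)$. Loops governed by electroweak, Yukawa or $\lambda'$ couplings are not included, nor are the 2-body decays that they induce.

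## 3 Interaction terms and effective couplings

We use left-handed Weyl fields, with the conventions of ref. [15] and metric $(+,-,-,-)$. The Dirac partner of $f$ is $f^c$. For $\lambda'_{333}$ we set $d=b$, and either $(\ell,q,\lambda)=(\tau,t,\lambda'_{333})$ or $(\ell,q,\lambda)=(\nu_\tau,b,-\lambda'_{333})$. Then

$$\begin{aligned}-\mathcal L={}&\lambda\left(\tilde\ell\,qd^c+\tilde q\,\ell d^c+\tilde d^c\,\ell q+A\,\tilde\ell\tilde q\tilde d^c\right)+\tfrac12M_3\,\tilde g\tilde g\\&+\sum_f\left(a_f\tilde f^*\chi f+h_f\tilde f\,\chi f^c+\sqrt2g_s\tilde f^*T^a_f f\,\tilde g^a\right)+{\rm h.c.}\end{aligned} \tag{3}$$

Here $a_f=\sqrt2(gT_{3f}N^*_{12}+g_YY_fN^*_{11})$, $h_t=y_tN^*_{14}$, $h_{b,\tau}=y_{b,\tau}N^*_{13}$ and $h_{f^c}=h_f$. The matrix $N$ diagonalizes the neutralino mass matrix with $m_\chi>0$. These are $\overline{\rm DR}'$ parameters at the scale $\mu$.

Let $\Delta^f=(\mathcal M_f^2-p^2)^{-1}$ be the sfermion propagator in the basis $(\tilde f,\tilde f^{c*})$, and define

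$$e_f=a_f\Delta^f_{11}+h_f\Delta^f_{12},\qquad e'_f=h_f^*\Delta^f_{11}+a^*_{f^c}\Delta^f_{12}. \tag{4}$$

For squarks we set $p^2=0$. For sleptons we keep $p^2=s$, the squared invariant mass of the hadrons. The decay is then generated by $\sum_iC_iO_i+{\rm h.c.}$, with

$$\begin{gathered}O_S=(\chi\ell)(qd^c),\qquad O'_S=(\chi^\dagger\ell^{c\dagger})(qd^c),\qquad O_T=O_q-O_d,\\ O_R=(\chi^\dagger q^{c\dagger})(\ell d^c),\qquad O_L=(\chi^\dagger d^\dagger)(\ell q).\end{gathered} \tag{5}$$

The auxiliary operators $O_q=(\chi q)(\ell d^c)$ and $O_d=(\chi d^c)(\ell q)$ satisfy $O_S+O_q+O_d=0$. There is no $O'_S$ when $\ell$ is a neutrino.

A four-dimensional Fierz transformation writes each operator as a lepton bilinear times a quark current. In Dirac notation the currents are $\bar dP_Lq$ for $O_S$ and $O_S'$, $\bar d\sigma^{\mu\nu}P_Lq$ for $O_T$, and $\bar d\gamma^\mu P_{R,L}q$ for $O_{R,L}$. We *define* the renormalized operators by inserting the $\overline{\rm MS}$ currents in these products.

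Write $\kappa=\alpha_sC_F/4\pi=\alpha_s/3\pi$, $x_f=m^2_{\tilde f}$, $x_g=|M_3|^2$ and $L_f=\ln(\mu^2/x_f)$. The loop functions are

$$\begin{gathered}B_f=\int_0^1\!du\,\ln\frac{\mu^2}{ux_f+(1-u)x_g},\qquad Z_f=\int_0^1\!du\,u\ln\frac{\mu^2}{ux_f+(1-u)x_g},\\ I_{f,f'}=\int_0^\infty\!\frac{t\,dt}{(t+x_g)(t+x_f)(t+x_{f'})}.\end{gathered} \tag{6}$$

The one-loop coefficients, derived in appendix A, are

$$\begin{aligned}C_S&=\lambda e_\ell(1+\kappa\delta_\ell)-\frac\lambda2\sum_{f=q,d^c}e_f\left[1+\kappa(\eta_f-2L_f-1)\right],\\
C_T&=\frac\lambda2e_q\left[1+\kappa(\eta_q+2L_q+1)\right]-\frac\lambda2e_{d^c}\left[1+\kappa(\eta_{d^c}+2L_{d^c}+1)\right],\\
C'_S&=\lambda e'_\ell(1+\kappa\delta_\ell),\qquad C_R=\lambda e'_q(1+\kappa\delta_R),\qquad C_L=\lambda e'_{d^c}(1+\kappa\delta_L),\end{aligned} \tag{7}$$

where

$$\begin{aligned}\delta_\ell&=1-Z_q-Z_{d^c}-2AM_3^*I_{q,d^c},\\
\eta_q&=2B_{d^c}-Z_q-Z_{d^c}-4\frac{x_g}{x_q}(L_g+1),\\
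\delta_R&=L_q+\tfrac32+2B_{d^c}+2B_{q^c}-Z_{q^c}-Z_{d^c}-4\frac{x_g}{x_q}(L_g+1)+x_qI_{q^c,d^c}.\end{aligned} \tag{8}$$

The exchange $q\leftrightarrow d^c$, $q^c\leftrightarrow d$ turns $\eta_q$ into $\eta_{d^c}$ and $\delta_R$ into $\delta_L$.

Below $M$ the coefficients $C_{R,L}$ do not run. The two-loop anomalous dimensions of the scalar and tensor currents [16] give, for six flavours,

$$\frac{C_i(\mu)}{C_i(M)}=\left[\frac{\alpha_s(\mu)}{\alpha_s(M)}\right]^{n_i}\frac{1+J_i\alpha_s(\mu)/\pi}{1+J_i\alpha_s(M)/\pi}. \tag{9}$$

Here $(n_i,J_i)=(\frac47,\frac{137}{98})$ for $C_S$ and $C'_S$, and $(-\frac4{21},-\frac{83}{98})$ for $C_T$.

## 4 Dominant $\lambda'_{333}$ coupling

Define $y=s/m_\chi^2$, $r=m_q^2/m_\chi^2$, $z=r/y$ and $\Gamma_0=m_\chi^5/(2048\pi^3)$. Let $\rho=\bar m_q(\mu)/(2ym_\chi)$, where $\bar m_q$ is the $\overline{\rm MS}$ mass. For one of the two conjugate final states, and $r\le y\le1$,

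$$\begin{aligned}\frac{d\Gamma_{\rm eff}}{dy}=12\Gamma_0&(1-y)^2(1-z)^2\Big\{yK_S\left(|C_S-\rho C_R|^2+|C'_S|^2+\rho^2|C_L|^2\right)\\
&+\tfrac13(2+y)(1+2z)K_T|C_T|^2+3\sqrt r\,K_M\,{\rm Re}(C_TC_R^*)\\
&+\tfrac1{12}(1+2y)(2+z)K_V\left(|C_R|^2+|C_L|^2\right)\Big\}.\end{aligned} \tag{10}$$

The four functions $K_X=1+\kappa k_X$ are given below.

To derive this, consider first the tree level. Let $p$, $p_\ell$, $p_1$ and $p_2$ be the momenta of $\chi$, $\ell$, $q$ and $d$. The spin sums are

$$\begin{gathered}|O_S|^2=|O'_S|^2=4(p\cdot p_\ell)(p_1\cdot p_2),\qquad |O_q|^2=|O_R|^2=4(p\cdot p_1)(p_\ell\cdot p_2),\\
|O_d|^2=|O_L|^2=4(p\cdot p_2)(p_\ell\cdot p_1),\qquad |O_T|^2=2|O_q|^2+2|O_d|^2-|O_S|^2,\\
O_TO_R^*=-3O_SO_R^*=6m_\chi m_q\,p_\ell\cdot p_2 .\end{gathered} \tag{11}$$

Average these over the quark direction in the rest frame of the hadronic momentum $P$. The product $O_SO_T^*$ drops out. Multiplying by the colour, spin and phase-space factor $3m_\chi(1-y)(1-z)/(512\pi^3)$ gives eq. (10) with $K_X=1$.

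Gluons do not couple to the lepton bilinears or to the slepton. They therefore change only the spectral densities of the quark currents. In the rest frame of $P$, the scalar current has spin 0, the chiral tensor current has spin 1, and a vector current has one component of each spin. Different spins do not interfere in the inclusive sum.

The Ward identity equates the spin-0 component of a vector current to a scalar current times $\bar m_q(\mu)/\sqrt s$, up to a sign. This fixes the first line of eq. (10). In the spin-1 sector there remain the tensor, transverse vector and mixed densities. Their ratios to the Born values are $K_T$, $K_V$ and $K_M$. Appendix B shows that $K_M$ is real.

No other interference arises. The operator $O'_S$ produces the opposite lepton helicity. For $q=t$, $O_L$ produces the opposite $b$-quark chirality. For $q=b$, chiral symmetry separates the vector currents from the others, and interference of $O_L$ with $O_R$ needs two quark loops, which first occur at order $\alpha_s^2$. This proves eq. (10).

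Since the $K_X$ are real, the conjugate mode, obtained by $C_i\to C_i^*$, has the same width.

### 4.1 Massless final state — $\tilde\chi^0_1\to b\bar b\nu_\tau$

Here $r=z=\rho=0$. The limit $z\to0$ of eq. (15) below gives the known massless values

$$k_S=17+6\ln\frac{\mu^2}s,\qquad k_T=\frac73-2\ln\frac{\mu^2}s,\qquad k_V=3. \tag{12}$$

For a heavy sneutrino the $C_i$ do not depend on $y$. The mean of $-\ln y$ is $13/12$ with the weight $y(1-y)^2$, and $7/4$ with the weight $(2+y)(1-y)^2$. Adding the $\nu_\tau$ and $\bar\nu_\tau$ modes and choosing $\mu=m_\chi$, we find

$$\begin{aligned}\Gamma_{\rm eff}(b\bar b\nu_\tau)=2\Gamma_0\Big[&|C_S|^2\Big(1+\frac{47}6\frac{\alpha_s}\pi\Big)+3|C_T|^2\Big(1-\frac7{18}\frac{\alpha_s}\pi\Big)\\&+\left(|C_R|^2+|C_L|^2\right)\Big(1+\frac{\alpha_s}\pi\Big)\Big].\end{aligned} \tag{13}$$

### 4.2 Massive final state — $\tilde\chi^0_1\to t\bar b\tau$

Let $L=\ln(\mu^2/m_t^2)$, so that $\bar m_t=m_t[1-\kappa(4+3L)]$, and define

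$$U(z)=2\,{\rm Li}_2(z)+\ln z\ln(1-z). \tag{14}$$

Then

$$\begin{aligned}k_S={}&17+6L+4U-2(5-2z)\ln(1-z)+\frac{2(3-7z+2z^2)}{1-z}\ln z,\\
k_V={}&5+4U-\frac{4(1+z)}{(1-z)(2+z)}-\frac{2(4+5z)}{2+z}\ln(1-z)-\frac{2z(5+4z-5z^2)}{(1-z)^2(2+z)}\ln z,\\
k_T={}&5-2L+4U-\frac{2(4+z+z^2)}{3(1-z)(1+2z)}-\frac{2(1+8z)}{1+2z}\ln(1-z)\\&-\frac{2(1-2z+11z^2-8z^3)}{(1-z)^2(1+2z)}\ln z,\\
k_M={}&5-L+4U+\frac{2(3-z)}{3(1-z)}-\frac{2(7+2z)}3\ln(1-z)+\Big[2+\frac{4z^3}{3(1-z)^2}\Big]\ln z.\end{aligned} \tag{15}$$

The first line is the published scalar result [7]. It is eq. (10) of ref. [8], with the factor $\bar m/m$ removed from the current. The other three are derived from it in appendix B. We have not found $k_M$ in the literature.

For heavy $\tau$-sleptons the integral over $y$ can be done exactly (appendix C):

$$\begin{aligned}\frac{\Gamma_{\rm eff}(t\bar b\tau)}{\Gamma_0}={}&\left(|C_S|^2+|C'_S|^2\right)(f+\kappa F_S)+3|C_T|^2(f+\kappa F_T)\\&+\left(|C_R|^2+|C_L|^2\right)(f+\kappa F_V)\\&-4\sqrt r\,{\rm Re}(C_SC_R^*)(h+\kappa G_S)+12\sqrt r\,{\rm Re}(C_TC_R^*)(h+\kappa G_T).\end{aligned} \tag{16}$$

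Set $l=\ln r$, $l_1=\ln(1-r)$, $U=U(r)$, and

$$\begin{gathered}f_0=1-8r+8r^3-r^4,\qquad f=f_0-12r^2l,\\ h_0=1+9r-9r^2-r^3,\qquad h=h_0+6r(1+r)l,\\
\Phi=3\zeta_3-3\,{\rm Li}_3(r)+l\,{\rm Li}_2(r),\qquad \Psi={\rm Li}_2(r)+\tfrac12l^2-\zeta_2 .\end{gathered}$$

The corrections are

$$\begin{aligned}F_S={}&(17+6L)f+4f_0U+48r^2\Phi-4r^2(72+32r-r^2)\Psi\\&-\tfrac13(43-464r-432r^2+848r^3+5r^4)\,l_1\\&+\tfrac13(18-276r-198r^2+836r^3+5r^4)\,l\\&+\tfrac16(39-758r-327r^2+1070r^3-24r^4),\\[1ex]
F_T={}&(5-2L)f+4f_0U+48r^2\Phi-4r^2(24-r^2)\Psi\\&-\tfrac13(27-272r+144r^2+144r^3-43r^4)\,l_1\\&-\tfrac13(6+84r-234r^2-132r^3+43r^4)\,l\\&-\tfrac16(37+22r-25r^2-78r^3+44r^4),\\[1ex]
F_V={}&\tfrac14(F_S+3F_T)-2f,\\[1ex]
G_S={}&(13+3L)h+4h_0U-24r(1+r)\Phi+8r(9+18r+2r^2)\Psi\\&-\tfrac43(13+108r-81r^2-40r^3)\,l_1+\tfrac23(9+87r-204r^2-80r^3)\,l\\&+\tfrac13(33+185r-149r^2-69r^3),\\[1ex]
G_T={}&(5-L)h+4h_0U-24r(1+r)\Phi+24r(1+2r)\Psi\\&-12(1+4r-5r^2)\,l_1+2(1+5r-26r^2)\,l\\&+\tfrac13(17+57r-69r^2-5r^3).\end{aligned} \tag{17}$$

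The function $F_V$ was integrated independently, and the short form shown is an outcome of that calculation.

For $r\to0$, eq. (16) reduces to one half of eq. (13), apart from the $C'_S$ term. The mass logarithms provide a further test. At $\mu=m_\chi$, each $F_X$ contains the term $-48\,r\ln r$. Rewriting $f$ in terms of $\bar m_t(m_\chi)$ produces $+48\,\kappa\,r\ln r$, so the logarithm cancels, as it must in an inclusive width. The leading $\ln r$ in the two interference terms cancels in the same way.

## 5 Other couplings of type $\lambda'$

Equation (8) keeps the masses of $\tilde q$, $\tilde q^c$, $\tilde d$ and $\tilde d^c$ distinct. It therefore holds for any $\lambda'_{ijk}$, with $\ell$, $q$ and $d$ taken from generations $i$, $j$ and $k$.

The charged-lepton modes of $\lambda'_{i3k}$, such as $t\bar b\mu$ and $t\bar s\tau$, follow from section 4.2. All other modes follow from eq. (10) at $r=0$. Purely leptonic decays induced by $LLE^c$ receive no correction of order $\alpha_s$.

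## 6 Numerical results

All numbers in this section follow by substitution in the closed formulae above. At $\mu=m_\chi$, eq. (17) gives:

| $r$ | $m_\chi$ for $m_t=173$ GeV | $F_S/f$ | $F_T/f$ | $F_V/f$ |
|---|---|---|---|---|
| 0 | (massless mode) | 23.5 | −1.2 | 3.0 |
| 1/12 | 600 GeV | 30.1 | 6.7 | 10.6 |
| 1/4 | 346 GeV | 35.4 | 14.1 | 17.4 |
| 1/2 | 245 GeV | 40.6 | 22.3 | 24.9 |

The correction depends strongly on both the operator and the top-quark mass. A common factor $1+\alpha_s/\pi$ would correspond to the value 3 in every entry.

As an example, take $r=1/12$ for the top mode, and a common sfermion and gluino pole mass $M=3$ TeV. Set $A$ and the left-right mixing to zero, and neglect $y_\tau$. We use $\alpha_s(M)=0.080$ and $\alpha_s(m_\chi)=0.093$.

At $\mu=M$ one has $B_f=Z_f=L_f=0$ and $I_{f,f'}=1/(2M^2)$. The squark pole mass obeys $M^2=x_f(1+8\kappa)$ [17]. Gauge invariance gives $a_\ell+a_q+a_{d^c}=0$. Equation (7) then multiplies the tree-level $C_S$, $C_T$ and $C_{R,L}$ by $1+\frac53\kappa$, $1+5\kappa$ and $1+6\kappa$. After the running (9), the squares of these factors become 1.235, 1.019 and 1.104.

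At tree level, $|C_S|^2:3|C_T|^2$ is $27:1$ for a Bino and $3:1$ for a Wino. A Higgsino decays through $C_{R,L}$. The ratios of corrected to tree-level widths, at leading power and with the same pole masses and the same couplings at $M$, are:

| $\tilde\chi^0_1$ | leading logarithms | NLO, $b\bar b\nu_\tau$ | NLO, $t\bar b\tau$ |
|---|---|---|---|
| Bino | 1.18 | 1.50 | 1.58 |
| Wino | 1.13 | 1.39 | 1.47 |
| Higgsino | 1 | 1.14 | 1.22 |

The leading logarithms account for less than half of the correction in every case. The ratio of the massive to the massless width rises by 5–7%.

## 7 Summary and conclusions

We have obtained the order-$\alpha_s$ corrections to the 3-body neutralino decays induced by $\lambda'LQD^c$, for heavy squarks and gluino. They hold for any neutralino composition and keep the exact top-quark mass dependence. Through eq. (2) they can be added directly to existing tree-level results.

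In the example considered, the widths increase by 14–58%, and the increase is larger for the mode with a top quark. This strengthens the conclusion of ref. [4] that the top mode should not be neglected. Corrections of order $\alpha_s\xi$, which matter when a squark or the gluino is close in mass to the neutralino, remain to be calculated.

## Appendix A: One-loop matching

At leading power, external momenta, light masses and squark mixing can be set to zero inside the loops. We use the Feynman gauge. A gluon mass $m_0$ regulates the infrared, which is allowed because no three-gluon vertex occurs. Let $L_0=\ln(\mu^2/m_0^2)$. Each contribution is quoted in units of $\kappa$ times the tree amplitude.

**Gluon diagrams.** For the exchange of a squark $\tilde f$, dimensional reduction gives the following.

- The two quark legs together give $-(L_0+\frac12)$.
- Each of the two vertices gives $L_f+1$.
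- The gluon bubble shifts $x_f$ by $\kappa x_f(L_f+1)$. The quartic $D$-term tadpole cancels this shift.
- The box is the vertex correction of the quark current, with an extra Euclidean factor $x_f/(k^2+x_f)$. It is finite, so four-dimensional Fierz identities apply. It equals $c\,(L_0-L_f)$, where $\frac14\gamma^\alpha\gamma^\beta\Gamma\gamma_\beta\gamma_\alpha=c\,\Gamma$. Thus $c=4,1,0$ for scalar, vector and tensor currents.

In the effective theory, regulated in $4-2\epsilon$ dimensions, the legs give $-(L_0-\frac12)$. The vertex gives $c(\epsilon)(1/\epsilon+L_0+1)$, with $c(\epsilon)=4-2\epsilon$, $1-\frac32\epsilon$ and $0$, up to $O(\epsilon^2)$. The three $\overline{\rm MS}$ matrix elements are therefore $3L_0+\frac52$, $0$ and $-L_0+\frac12$. Subtracting them leaves

$$S:\ -2L_f-1,\qquad V:\ L_f+\tfrac32,\qquad T:\ 2L_f+1. \tag{18}$$

For slepton exchange the full theory gives $-(L_0+\frac12)+4(L_0+1)$. The same subtraction leaves 1.

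**Gluino diagrams.** These have no counterpart in the effective theory.

1. Each external quark $f$ gives $-Z_f$.

2. The quark-gluino loop shifts $x_f$ by $4\kappa x_g(L_g+1)$. It contributes $-4(x_g/x_f)(L_g+1)$.

3. The slepton vertex is corrected by the $A$ term with a gluino mass insertion. This gives $-2AM_3^*I_{q,d^c}$, the zero-momentum limit of the diagram in ref. [12].

4. The vertex $\tilde q\,\ell d^c$ is corrected by a loop of $q$, $\tilde g$ and $\tilde d^c$:
$$i\,\delta\mathcal L=-2g_s^2C_F\lambda\,\tilde q\,\ell d^c\int\!\frac{d^4k}{(2\pi)^4}\frac1{(k^2-x_g)(k^2-x_{d^c})}.$$
After subtraction this gives $2B_{d^c}$. In the same way, the vertices $\tilde d^c\ell q$, $\tilde q^*\chi^\dagger q^{c\dagger}$ and $\tilde d^{c*}\chi^\dagger d^\dagger$ receive $2B_q$, $2B_{q^c}$ and $2B_d$.

5. A box of $q$, $\tilde d^c$, $\tilde g$ and $\tilde q^c$ gives
$$i\,\delta\mathcal L=-2g_s^2C_F\lambda h_q^*\int\!\frac{d^4k}{(2\pi)^4}\frac{(\ell\,\sigma\!\cdot\!k\,\chi^\dagger)(d^c\sigma\!\cdot\!k\,q^{c\dagger})}{k^2(k^2-x_g)(k^2-x_{q^c})(k^2-x_{d^c})}.$$
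Since $(\ell\sigma^\mu\chi^\dagger)(d^c\sigma_\mu q^{c\dagger})=2O_R$, we get $\delta\mathcal L=\kappa\lambda h_q^*I_{q^c,d^c}O_R$. The mirror diagram contributes to $O_L$.

Gluino triangles and boxes containing the coupling $a_f$ have one gluino mass insertion and one massless quark propagator. They are odd in $k$ and vanish at leading power. Diagrams in which one gluon is attached to a closed colour loop vanish because ${\rm Tr}\,T^a=0$. Adding all contributions gives eqs. (7) and (8).

**Checks.** To compare eq. (18) with leptoquark exchange, add 1 to convert the couplings to $\overline{\rm MS}$, and $2L_f+6$ to convert to the pole mass. The results are $6$, $3L_f+\frac{17}2$ and $4L_f+8$. They agree with eq. (28) of ref. [11].

The gluino terms are tested by the scale dependence. The couplings $\lambda$, $h_q$ and $h_d$ have logarithmic derivative $-2\kappa$ with respect to $\ln\mu^2$, and $dx_f/d\ln\mu^2=-4\kappa x_g$ for squarks. Equation (7) then gives $d\ln C_i/d\ln\mu^2=-3\kappa$, $0$ and $\kappa$ for scalar, vector and tensor operators. These are the values required by the effective theory.

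## Appendix B: Spectral densities

We calculate $k_X-k_S$, in which the infrared singularities cancel separately in the virtual and real parts. In this appendix $m=m_t$ and $\hat a=\gamma\cdot a$.

The chiral projector can be moved onto the massless spinor. Its $\gamma_5$ term drops out after the polarization sums, since there are at most three independent momenta. It is thus enough to consider $\bar u(p_2)\Gamma v(p_1)$ with

$$\Gamma_S=1,\qquad\Gamma_V=\hat\varepsilon,\qquad\Gamma_T=\hat P\hat\varepsilon,\qquad\sum\varepsilon^\mu\varepsilon^\nu=-g^{\mu\nu}+P^\mu P^\nu/s .$$

The Born products are

$$(\mathcal B_{SS},\mathcal B_{VV},\mathcal B_{TT},\mathcal B_{TV})=2(s-m^2)\,\big(1,\ 2+z,\ s(1+2z),\ 3m\big). \tag{19}$$

**Virtual part.** With loop momentum $k$, the numerator of the vertex diagram is

$$-4p_1\!\cdot p_2\,\Gamma+2\Gamma\hat k\hat p_2-2\hat p_1\hat k\Gamma+\gamma^\alpha\hat k\Gamma\hat k\gamma_\alpha .$$

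Introduce Feynman parameters, and drop all terms equal to $\Gamma$ times a factor independent of $\Gamma$. The dropped terms include the leg corrections and every infrared divergence. With $w=up_1-(1-u)p_2$, so that $w^2=u[m^2-(1-u)s]$, the remainder is

$$\frac{\delta\Gamma}\kappa=-\int_0^1\!du\,\frac{2um\,\Gamma\hat p_2+\frac12\gamma^\alpha\hat w\Gamma\hat w\gamma_\alpha}{w^2}+\frac14\gamma^\alpha\gamma^\beta\Gamma\gamma_\beta\gamma_\alpha\Big(\frac1\epsilon+H\Big).$$

Here $H=L+3-(1-z)\Lambda$ and $\Lambda=\ln(1-1/z-i0)$. Between the spinors, $2p_1\cdot\varepsilon=\Gamma_T-m\Gamma_V$. After $\overline{\rm MS}$ subtraction,

$$\begin{gathered}\delta\Gamma_S=\kappa(4H-6)\Gamma_S,\qquad\delta\Gamma_V=\kappa\Big[(H-3+z\Lambda)\Gamma_V-\frac{m\Lambda}s\Gamma_T\Big],\\ \delta\Gamma_T=2\kappa\Lambda\,(z\Gamma_T-m\Gamma_V).\end{gathered}$$

In the mixed product, $\delta\Gamma_T$ and $\delta\Gamma_V^*$ contribute $\Lambda$ and $\Lambda^*$ with the same coefficient, $-\frac43\kappa(1-z)\mathcal B_{TV}$. The imaginary parts therefore cancel, and we may set $\Lambda=\ln[(1-z)/z]$. Using eq. (19), the virtual contributions to the $k_X$ are

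$$\begin{aligned}v_S&=8H-12,&v_V&=2H-6-\frac{2z(1-z)}{2+z}\Lambda,\\ v_T&=-\frac{8z(1-z)}{1+2z}\Lambda,&v_M&=H-3-\tfrac53(1-z)\Lambda .\end{aligned} \tag{20}$$

**Real part.** Let the gluon have momentum $k$ and real polarization $e$, with $e\cdot k=e\cdot p_2=0$. With $s_i=2p_i\cdot k$, the amplitude without coupling and colour factor is

$$\mathcal A(\Gamma)=\bar u\Big[\frac{\hat e\hat k\,\Gamma}{s_2}+\frac{\Gamma(\hat e\hat k-2p_1\cdot e)}{s_1}\Big]v .$$

Denote the summed products by $R_{ij}$, and let $\mathcal W=8p_1\cdot p_2/(s_1s_2)-4m^2/s_1^2$. The scalar trace is

$$R_{SS}=2(s-m^2)\mathcal W+\frac{4(s_1+s_2)^2}{s_1s_2}.$$

Each $R_{ij}$ is a sum of four traces ${\rm Tr}[Y\Gamma_iX\bar\Gamma_j]$, where $X$ and $Y$ do not depend on $i,j$, and $Y$ is odd in $\gamma$ matrices. The sum over $\varepsilon$ gives

$$\sum\hat\varepsilon X\hat\varepsilon=-\gamma^\mu X\gamma_\mu+\hat PX\hat P/s .$$

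The first term multiplies the antisymmetric parts of $X$ of rank $0,1,2,3$ by $-4,2,0,-2$. The second is fixed by the Ward identity $\mathcal A(\hat P)=-m\mathcal A(1)$. Only three more traces are then needed. With $X_n$ the part of rank $n$, they are

$$\begin{gathered}t_1=\sum{\rm Tr}[YX_3]=4,\qquad t_2=\frac1s\sum{\rm Tr}[Y\hat PX_3\hat P]=4-\frac{\mathcal Ws_1s_2}s,\\ t_3=\sum X_0\,{\rm Tr}[Y\hat P]=-m\Big[R_{SS}-\frac{4(s_1+s_2)}{s_1}\Big].\end{gathered}$$

It follows that

$$\begin{aligned}R_{VV}&=(2+z)R_{SS}-4t_1=(2+z)R_{SS}-16,\\
R_{TT}&=s(1+2z)R_{SS}-4st_2=s(1+2z)R_{SS}-16(s_1+s_2)(s_1+m^2)/s_1,\\
R_{TV}&=-mR_{SS}-4t_3=3mR_{SS}-16m(s_1+s_2)/s_1 .\end{aligned} \tag{21}$$

The real contribution to $k_X$ is $\int ds_1ds_2\,R_{ij}/[(s-m^2)\mathcal B_{ij}]$. The region is $0\le s_1\le s-m^2$ and $0\le s_2\le s_1(s-m^2-s_1)/(s_1+m^2)$. The $R_{SS}$ terms cancel in $k_X-k_S$. The remaining elementary integrals are

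$$\begin{aligned}r_V&=-\frac{4(1-z^2)+8z\ln z}{(1-z)^2(2+z)},\\ r_T&=-\frac{2(1-z)(4+z+z^2)+12z\ln z}{3(1-z)^2(1+2z)},\\ r_M&=\frac{2(1-z)(3-z)+4\ln z}{3(1-z)^2}.\end{aligned} \tag{22}$$

Equation (15) is $k_X=k_S+v_X-v_S+r_X$.

**Checks.**

- The resulting $k_V$ coincides with eq. (9) of ref. [8] for all $z$.
- At $L=0$, $\int_0^1dz\,(1-z)^2(1+2z)k_T=\frac{13}4+\frac{\pi^2}3$. The tensor moment $\chi_T(0;3)$ of ref. [10] is therefore $[1+\kappa(\frac{2\pi^2}3-\frac32)]/(16\pi^2\bar m^2)$. For $\bar m=4.183$ GeV and $\alpha_s=0.225$ this is $4.06\times10^{-4}\,{\rm GeV}^{-2}$, in agreement with table 1 of that paper.
- For $z\to0$, $k_M+4+3L\to11+2\ln(\mu^2/s)$. The mixed density thus has no mass logarithm when written in terms of $\bar m(\mu)$.

## Appendix C: Phase-space integrals

Substitute $y=r/z$ in eq. (10). The integrand becomes a sum of Laurent polynomials in $z$ multiplying $1$, $\ln z$, $\ln(1-z)$ and $U(z)$. Define

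$$(P_n,Q_n,E_n,U_n)=\int_r^1\frac{dz}{z^{n+1}}\,\big(1,\ \ln z,\ \ln(1-z),\ U(z)\big).$$

For $n=0$ these are $-l$, $-l^2/2$, ${\rm Li}_2(r)-\zeta_2$ and $\Phi$.

For $n\ne0$, integrate by parts with the primitive $(1-z^{-n})/n$, and use $U'=-\ln(1-z)/z-\ln z/(1-z)$. This gives

$$\begin{gathered}P_n=\frac{r^{-n}-1}n,\qquad Q_n=\frac{r^{-n}l+P_n}n,\qquad E_n=P_nl_1-\frac1n{\sum_j}'P_j,\\ U_n=P_nU(r)-\frac1n\Big(E_n-E_0+{\sum_j}'Q_j\Big).\end{gathered} \tag{23}$$

The primed sum means $\sum_{j=0}^{n-1}$ for $n>0$ and $-\sum_{j=n}^{-1}$ for $n<0$. Only $-3\le n\le4$ occurs. Collecting terms gives eq. (17).

## References

[1] ATLAS Collaboration, arXiv:2603.15007; H.K. Dreiner et al., arXiv:2608.21033.

[2] E.A. Baltz and P. Gondolo, hep-ph/9709445.

[3] H. Dreiner, P. Richardson and M.H. Seymour, hep-ph/9912407.

[4] F. Borzumati, R.M. Godbole, J.L. Kneur and F. Takayama, hep-ph/0108244.

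[5] F. Domingo and H.K. Dreiner, arXiv:2205.08141.

[6] E. Braaten, S. Narison and A. Pich, Nucl. Phys. B373 (1992) 581; K. Bondarenko et al., arXiv:1805.08567; T. Kretz and U. Nierste, arXiv:2512.00476.

[7] D.J. Broadhurst, Phys. Lett. B101 (1981) 423; A. Djouadi and P. Gambino, hep-ph/9309298.

[8] K.G. Chetyrkin and M. Steinhauser, hep-ph/0108017.

[9] B. Pullin and R. Zwicky, arXiv:2106.13617.

[10] T. Generet, N. Gubernari and E. Loisa, arXiv:2509.02776.

[11] J. Aebischer, A. Crivellin and C. Greub, arXiv:1811.08907.

[12] H.K. Dreiner, S. Grab, M. Krämer and M.K. Trenkel, hep-ph/0611195.

[13] K. Hikasa and Y. Nakamura, hep-ph/9501382; A. Djouadi, W. Hollik and C. Jünger, hep-ph/9609419.

[14] P.-F. Duan et al., arXiv:1207.5859.

[15] H.K. Dreiner, H.E. Haber and S.P. Martin, arXiv:0812.1594.

[16] R. Tarrach, Nucl. Phys. B183 (1981) 384; D.J. Broadhurst and A.G. Grozin, hep-ph/9410240.

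[17] D.M. Pierce, J.A. Bagger, K.T. Matchev and R.-J. Zhang, hep-ph/9606211.
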